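\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Diffusion Poles and the Order Parameter\\ of the Anderson Transition}

\vspace{4mm}
\begin{minipage}{135mm}
Self-consistent theory suggests that the static diffusion coefficient
$D(0,q)$ vanishes at the Anderson transition for all wave vectors at once.
We prove that $D(\omega,q)q^2$ at imaginary frequency is bounded, uniformly
in $q$, by a constant times the typical local density of states. Hence
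$D(0,q)$ vanishes for every $q\ne0$ whenever this order parameter does.
The proof covers every dimension $d\ge2$, every energy, and site disorder of
any strength with slowly decaying tails, including the Lloyd model.
Localization is not assumed. When the hopping is also random, we prove an
inequality of the Vollhardt--W\"olfle form, which relates the frequency
exponent of $D$ to the fractal dimension $D_2$.
\end{minipage}
\end{center}

\vspace{6mm}

Our purpose is to derive the simultaneous vanishing of the diffusion
coefficient from the microscopic model and to identify its cause.

\vspace{3mm}

1. We first fix a definition of $D(\omega,q)$ that involves no approximation.

Let $H=-T+V$ act on a periodic cubic lattice of $L^d$ sites, with $L$ a
multiple of 14. The matrix $T$ has unit elements on nearest-neighbor bonds,
and the site energies $V_x$ are independent with density $p(V)$. For an
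energy $E$ and a damping $0<\gamma\le1$, put
$$
h=H-E,\qquad G=(h-i\gamma)^{-1},\qquad B=\im G=\gamma G^*G,
\eqno(1)
$$
$$
S(q)=\sum_x e^{iqx}\,\langle B_{0x}^2\rangle .
\eqno(2)
$$
Up to normalization, $S$ is the density correlator of Berezinskii and Gorkov
\cite{BG} with both $\delta$-functions broadened. Since
$2B_{0x}^2=|G_{0x}|^2-\re G_{0x}^2$, the function $2S(q)$ equals the usual
$\phi^{RA}(q)$ at $\omega=2i\gamma$ minus a retarded--retarded term. We take
that term as the regular part and define $D(q)\equiv D(2i\gamma,q)$ by
$$
S(q)=\frac{\pi\nu}{2\gamma+D(q)q^2}\,,\qquad \pi\nu=2\gamma S(0).
\eqno(3)
$$
Here $\nu$ is the density of states smoothed with a squared Lorentzian. The
Wegner bound $\langle B_{00}\rangle\le\pi\sup p$ gives $\nu\le2\sup p$.

Let $f$ be the diagonal matrix with entries $e^{iqx}$. Then
$$
S(q)=L^{-d}\langle F(B,B)\rangle,\qquad F(X,Y)=\Tr(f^*XfY).
\eqno(4)
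$$
For $X,Y\ge0$, the form $F$ is the squared Hilbert--Schmidt norm of
$X^{1/2}fY^{1/2}$. It is therefore nonnegative and increasing in each
argument. Thus $0<S(q)\le S(0)$, and $D(q)$ is real and nonnegative. The
static limit means $L\to\infty$ followed by $\gamma\to0$.

Deep in the insulator $D(\omega,q)\propto-i\omega$, so the static
coefficient is zero for all $q$ \cite{BG,Ef,S06}. Suslov \cite{S06} asked how
this state is reached from the metal. Does the whole function $D(0,q)$ go to
zero at the transition, and if so, what symmetry forces it to? We prove two
statements.

\vspace{2mm}

(i) {\it Let $d\ge2$, and suppose that for some $0<\alpha<1/2$ and positive
$p_0,p_1,p_2$}
$$
p_0\,e^{-|V|^\alpha}\le p(V)\le p_1,\qquad \langle\ln(1+|V|)\rangle\le p_2 .
\eqno(5)
$$
{\it Then for all $L$, $\gamma$ and $q$}
$$
S(q)\ge \frac{c}{\nu_{typ}}\,,\qquad\mbox{\it and so}\qquad
D(q)q^2\le C\,\nu_{typ}\,,
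\eqno(6)
$$
{\it where}
$$
\nu_{typ}=\exp\Big\langle\ln\sum_{|x|\le2}B_{xx}\Big\rangle .
\eqno(7)
$$
{\it The positive constants $c,C$ depend only on $d,\alpha,p_0,p_1,p_2$ and
an upper bound for $|E|$.}

\vspace{2mm}

Here $|x|=\sum_i|x_i|$, so $\nu_{typ}$ is the typical local density of states
of a small cell. Condition (5) holds for the Lloyd model of any width. It
also holds for a Gaussian or box distribution with an arbitrarily small
Cauchy admixture.

\vspace{2mm}

(ii) {\it Let $d\ge1$, and let the bond elements of $T$ also be independent
real random variables, with density $p_T$. Suppose that for some
$0<\kappa\le1$ and all $t,v$}
$$
p_T(t/2)\ge\kappa\,p_T(t),\qquad p(E+v/4)\ge\kappa\,p(E+v).
\eqno(8)
$$
{\it Then for all $L$, $\gamma$ and $q$, with $c=9\kappa^{2d+1}2^{-2d-13}$,}
$$
S(q)\ge c\,\langle B_{00}^2\rangle=c\,L^{-d}\sum_kS(k).
\eqno(9)
$$

Condition (8) holds for Gaussian and Cauchy laws with any center and any
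nonzero width, so the bond disorder may be arbitrarily weak. The site
distribution may also be a box containing $E$. Inequality (9) is optimal up
to the constant, since the minimum of $S$ cannot exceed its mean.

\vspace{3mm}

2. Simultaneous vanishing was obtained in Ref.\,\cite{S95} from a
self-consistency equation refining that of Vollhardt and W\"olfle \cite{VW}.
In Ref.\,\cite{S06} this scenario is described as not rigorously
established. A different picture, in which the insulator has no diffusion
pole, was put forward by Jani\v s and Koloren\v c \cite{JK}.

In Chalker's scaling picture \cite{Ch}, the critical coefficient behaves as
$\omega^{\eta/d}q^{d-2-\eta}$ with $\eta=d-D_2$. Ref.\,\cite{S06} objected
that the supporting analysis treats a complex function $D(\omega,q)$ as
real. It was later stressed \cite{S15} that $D$ depends on how the regular
part is separated. Our bounds on $S$ are free of this ambiguity, and at
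imaginary frequency $D$ is real.

The typical local density of states is the standard order parameter of the
transition \cite{Ja,DPN}. The typical-medium approximation makes the
conductivity proportional to it \cite{DPN}. Eq.\,6 is an exact one-sided
relation of this type at nonzero $q$.

Rigorous work has dealt with the phases themselves. Localization at strong
disorder or extreme energies is classical \cite{FS,AM}. For the box
distribution, preprints of 2026 report absolutely continuous spectrum at
weak disorder in $d\ge3$ \cite{O3} and pure point spectrum at all disorder
strengths in $d=2$ \cite{O2}. Gao \cite{Gao} has proposed a proof of the
diffusion pole in the weakly disordered three-dimensional metal. We do not
use these preprints. We know of no earlier proof that $D(0,q)$ vanishes at
every $q\ne0$ without a localization hypothesis, or of a bound such as (6)
or (9) that remains valid through the critical region.

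Several of our tools have precedents. Fluctuations produced by rescaling
matrix elements underlie the localization proofs for band matrices
\cite{RBM}. Splitting a coin toss off a distribution is as in
Ref.\,\cite{AGKW}. Trading the potential for a solution of the
Schr\"odinger equation goes back to Kunz and Souillard \cite{KS}. Cells
selected by auxiliary random labels, and analyticity in a phase variable,
are used for other purposes in Ref.\,\cite{O2}. The circles of Sec.\,5 and
the orthogonality argument of Sec.\,6 are, to our knowledge, new.

\vspace{3mm}

3. We prove (ii) first, because it shows the mechanism in its simplest form.
A local dilation $h\to\lambda h\lambda$, with $\lambda$ diagonal, multiplies
the solutions of $h\psi=0$ by $\lambda^{-1}$. Condition (8) says that such
dilations are an approximate symmetry of the ensemble.

To each even site $x$ assign the vector $X_x$ formed by $V_x-E$ and the $2d$
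adjacent bond elements. These vectors are independent, with a common density
$P$. Let $\hat P$ be the density of the vector obtained by dividing the
first component by 4 and the others by 2. By (8),
$\hat P\le2^{2d+2}\kappa^{-2d-1}P$. Hence
$P\ge\beta P+\beta\hat P$ with $\beta=\kappa^{2d+1}2^{-2d-3}$.

The ensemble can therefore be generated as follows. Each even site is
declared active with probability $2\beta$. At an active site we draw $X_x^0$
from $P$ and choose $\lambda_x=1$ or $1/2$ by a fair coin. At the other even
sites we draw $X_x^0$ from the normalized remainder
$P-\beta P-\beta\hat P$. We put $\lambda_x=1$ at all sites that are not
active. Then $h=\lambda h^0\lambda$, where $h^0$ is built from the $X_x^0$
and the odd site energies and is independent of the coins.

Since $B^{-1}=\gamma+h^2/\gamma
=\lambda(\gamma\lambda^{-2}+h^0\lambda^2h^0/\gamma)\lambda$, we have
$$
\tfrac14\,\lambda^{-1}B^0\lambda^{-1}\le B\le4\,\lambda^{-1}B^0\lambda^{-1},
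\eqno(10)
$$
where $B^0$ corresponds to $h^0$. Thus $16F(B,B)$ is at least $F(B^0,B^0)$
with $f$ replaced by $f\lambda^{-2}$. Now average over the coins. The mean
of $f\lambda^{-2}$ contributes a nonnegative term. Its fluctuations are
independent and have variance $9/4$ at active sites. Therefore
$$
\langle F(B,B)\rangle\ge\frac9{64}
\Big\langle\sum_{x\ \rm active}(B^0_{xx})^2\Big\rangle .
\eqno(11)
$$
The event that $x$ is active and $\lambda_x=1$ has probability $\beta$.
Conditioned on it, $h$ has its original law, and $B^0_{xx}\ge B_{xx}/4$ by
(10). So each of the $L^d/2$ even sites contributes at least
$(2\beta/16)\langle B_{00}^2\rangle$ to the average on the right of (11).
This proves (9) with $c=9\beta/1024$.

\vspace{3mm}

4. We turn to (i). With fixed hopping the matrix $h$ cannot be dilated. A
single solution $u$ of $hu=0$ can still be changed locally, by adjusting the
potential. The price is a Jacobian that couples distant regions, and the
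main task is to control it. From now on $V_x$ stands for $V_x-E$, with $p$
shifted accordingly. The constants $c,C$ may change from line to line but
depend only on the quantities listed in (i).

Let $j$ run over the sites whose coordinates are multiples of 7. The cell
$\cC_j=\{|x-j|\le2\}$ consists of the star $\cI_j=\{|x-j|\le1\}$ and the
shell $\cS_j=\{|x-j|=2\}$. The balls $|x-j|\le3$ are disjoint. Put
$M_j=1+\max_{\cC_j}|V_x|$. Given the potential, mark the cells independently
with probabilities $M_j^{-8}$, and remove the damping from the marked stars.
With $P_j$ the projection on $\cI_j$, set
$$
\chi=1-\sum_{j\ \rm marked}P_j,\qquad G'=(h-i\gamma\chi)^{-1},\qquad
B'=\im G'=\gamma G'^*\chi G' .
\eqno(12)
$$
The sites with $\chi=1$ form the set $\cA$.

For any $\psi$, the expression for $h\psi$ at $j\pm2e_i$ involves just one
site of the star, namely $j\pm e_i$. We solve it for $\psi_{j\pm e_i}$, and
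then find $\psi_j$ from the expression for $h\psi$ at $j+e_1$. This gives
$$
\sum_{j\ \rm marked}M_j^{-4}\|P_j\psi\|^2\le C\big(\|\chi\psi\|^2+\|h\psi\|^2\big).
\eqno(13)
$$
A null vector of $h-i\gamma\chi$ obeys $\chi\psi=h\psi=0$, so (13) shows
that $G'$ exists. The same holds for the lattice with one cell deleted.

Let $\psi=\gamma G'^*\chi g$, so that $(h+i\gamma\chi)\psi=\gamma\chi g$.
The imaginary part of the scalar product of this equation with $\psi$ gives
$\|\chi\psi\|\le\|g\|$, and then $\|h\psi\|\le2\|g\|$. By (13) and duality,
$\|\gamma\chi G'\phi\|^2\le C\sum_jM_j^4\|P_j\phi\|^2$ for every $\phi$
supported in the marked stars. Using this in the identity
$G'=G-i\gamma G'(1-\chi)G$, we find
$$
B'\le2B+CY,\qquad Y=\sum_{j\ \rm marked}M_j^4\,Y_j,\qquad Y_j=\gamma G^*P_jG .
\eqno(14)
$$
Note that $Y_j\ge0$ and $\sum_jY_j\le B$. Let $\langle\cdot\rangle_m$ be the
average over the marks at fixed potential. Then $\langle Y\rangle_m\le B$
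and $\langle F(Y,Y)\rangle_m\le\sum_{j,l}F(Y_j,Y_l)\le F(B,B)$. Hence
$$
\langle B'\rangle_m\le CB,\qquad \langle F(B',B')\rangle_m\le CF(B,B).
\eqno(15)
$$

Now introduce a real centered Gaussian field $u$ with covariance $B'$, and
let $\langle\cdot\rangle$ include all auxiliary randomness. By (4) and (15),
$$
L^dS(q)\ge c\,\big\langle(fu,B'fu)\big\rangle .
\eqno(16)
$$
We need the law of $u$. Let $X$ be a real symmetric matrix. Let $\Gamma$ be
a real positive definite matrix on a subset $\cA$ of the sites, extended by
zero, such that $X-i\Gamma$ is invertible. The Gaussian law with covariance
$\im(X-i\Gamma)^{-1}$ is
$$
|\det(X-i\Gamma)|\;e^{-(u,\Gamma u)/2}\;\cN_\Gamma\big((Xu)_\cA\big)
\prod_{x\notin\cA}\delta\big((Xu)_x\big)\,du ,
\eqno(17)
$$
where $\cN_\Gamma$ is the normal density with covariance $\Gamma$. When
$\cA$ contains all sites, this follows because the inverse covariance is
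$\Gamma+X\Gamma^{-1}X=(X+i\Gamma)\Gamma^{-1}(X-i\Gamma)$. The general case
is the limit in which $\Gamma$ tends to zero outside $\cA$.

Take $X=h$ and $\Gamma=\gamma\chi$. Multiply (17) by $\prod_xp(V_x)dV_x$ and
by the probability of the marks. Then replace the variables $V_x$ by
$n_x=(hu)_x$, with $dV_x=dn_x/|u_x|$.\footnote{Almost surely no $u_x$
vanishes. Indeed, $B'_{xx}=0$ would mean that $G'\delta_x$ is supported in
the marked stars. But $h$ maps a nonzero vector with such support to a
vector with at least two nonzero components.}
The $\delta$-functions set $n=0$ in the marked stars.

Condition on the marks, on $n$, and on the values of $u$ in $\cA$. For a
marked cell, this fixes
$$
k_z=n_z+\sum_{x\sim z,\ x\notin\cC_j}u_x=(h_{\cC_j}u_{\cC_j})_z,\qquad z\in\cS_j ,
\eqno(18)
$$
where $h_{\cC_j}$ is the restriction of $h$ to the cell. The values of $u$
in a marked star affect the potential only in the corresponding cell. Their
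joint conditional law is therefore proportional to
$$
|\det(h-i\gamma\chi)|\prod_{j\ \rm marked}\mu_j,\qquad
\mu_j=M_j^{-8}\prod_{x\in\cC_j}p(V_x)\prod_{x\in\cI_j}\frac{du_x}{|u_x|}\,.
\eqno(19)
$$

\vspace{3mm}

5. The determinant is the only factor in (19) that couples different cells.
We now construct closed curves in the space of $u$ along which it can be
controlled by analyticity.

Consider one marked cell. We write $y$ for the $2d$ neighbors of $j$ and $z$
for the shell sites. Call the cell regular if $\lambda\equiv u_{j+2e_1}>0$
and $1/2\le u_z/\lambda\le2$ for all $z$. For a regular cell put
$R=\max_z|k_z|/\lambda$ and $s_y=\sum_{z\sim y}u_z/\lambda$, so that
$s_y<4d$. Consider the circles
$$
u_j=\lambda\sigma,\quad u_y=\lambda a_y\tau,\qquad
\sigma=b\cos\theta,\quad\tau=-\tan\theta ,
\eqno(20)
$$
with $0\le\theta<2\pi$ and parameters $1\le a_y\le2$, $4d\le b\le8d$. Along
them
$$
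V_j=\frac\tau\sigma\sum_ya_y,\qquad V_y=\frac{\sigma+s_y}{a_y\tau},\qquad
V_z=\frac1{u_z}\Big(k_z+\lambda\tau\sum_{y\sim z}a_y\Big).
\eqno(21)
$$
All these are bounded by $C(R+|\sin2\theta|^{-2})$. Each becomes a
trigonometric polynomial of degree at most 5 when multiplied by
$\sin^22\theta$.

Let $\mu_j^\circ$ be the image under (20) of the measure
$$
e^{-C_0R^\alpha}\,w(\theta)\,\frac{d\theta}{2\pi}\,\frac{db}b\prod_y\frac{da_y}{a_y},
\qquad w(\theta)=\exp\big(-C_0|\sin2\theta|^{-2\alpha}\big).
\eqno(22)
$$
At fixed $\theta$, the measure $(db/b)\prod da_y/a_y$ is mapped to a
restriction of $\prod du_x/|u_x|$. So (5) gives $\mu_j^\circ\le\mu_j$ when
the constant $C_0$ is large enough. Since $\alpha<1/2$, the function $\ln w$
is integrable. This is where the tail condition is needed.

Split $\mu_j$ into $\mu_j^\circ$ and the remainder. Let $J$ be the random
set of regular cells whose field is drawn from $\mu_j^\circ$, and record the
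parameters $(a,b,\theta)$ of these cells. Condition further on $J$, on all
$a,b$, and on the field in the marked stars outside $J$. Only the angles
$\theta_j$, $j\in J$, remain random. Their density is proportional to
$|\det(h-i\gamma\chi)|\prod_jw(\theta_j)$.

Regard $u$ as a diagonal matrix and put $N=u(h-i\gamma\chi)u$. Then
$G'=uN^{-1}u$ and
$$
(r,Nr)=\sum_{{\rm bonds}\ xx'}u_xu_{x'}|r_x-r_{x'}|^2
+\sum_{x\in\cA}(u_xn_x-i\gamma u_x^2)|r_x|^2 .
\eqno(23)
$$
This describes a resistor network. The angles enter only through the
conductances of bonds that touch the stars. The vector $G'fu$ equals $ur$,
where $r$ solves $Nr=fu^2$.

We eliminate the star of a cell $j\in J$ from this equation. Let
$W_{yz}=a_yu_z/\lambda$ for $y\sim z$, and $W_{yz}=0$ otherwise. Let
$K=\diag(a_ys_y)$ and $K'$ be the diagonal matrices of the row and column
sums of $W$. Put $Q=\diag(a_y)-aa^T/\sum_ya_y$. Eliminating $r_j$ leaves the
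matrix $\lambda^2\tau(K+\sigma Q)$ on the sites $y$. Eliminating these
leaves on the shell the matrix
$\cL_j=\lambda^2\tau[K'-W^T(K+\sigma Q)^{-1}W]$.

The matrix $K^{-1/2}QK^{-1/2}$ has one zero eigenvalue. Let $\kappa_l$,
$1\le l\le2d-1$, be the others, with spectral projections $\Pi_l$. If $K$ is
replaced by $\diag(a_y)$, all nonzero eigenvalues equal 1. The min--max
principle thus gives $\kappa_l>1/4d$, so $\epsilon_l=1/(b\kappa_l)$ lies in
$(0,1)$. Put $\epsilon_0=0$ and $\zeta=e^{i\theta}$. Then
$$
\cL_j(\zeta)=-\lambda^2\sum_{l\ge0}\frac{\sin\theta}{\cos\theta+\epsilon_l}\,Q_l
=-i\lambda^2\sum_{l\ge0}\frac{1-\zeta^2}{1+2\epsilon_l\zeta+\zeta^2}\,Q_l ,
\eqno(24)
$$
where $Q_0=K'-W^TK^{-1}W$ and $Q_l=W^TK^{-1/2}\Pi_lK^{-1/2}W$. All these
matrices are nonnegative and annihilate the constant vector $\one$.

Write $\epsilon_l=-\cos\varphi$. The last fraction in (24) is the half-sum
of the two functions $(1+e^{\pm i\varphi}\zeta)/(1-e^{\pm i\varphi}\zeta)$,
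so its real part is positive for $|\zeta|<1$. Therefore {\it $\cL_j$ is
analytic in the unit disc and $\im\cL_j\le0$ there.}

The elimination moves the source $fu^2$ from the star to the shell, where it
becomes
$$
g_j=W^T(K+\sigma Q)^{-1}\rho,\qquad
\rho_y=f_yu_y^2+f_ju_j^2\,\frac{a_y}{\sum_{y'}a_{y'}}\,.
\eqno(25)
$$
The matrix in (25) is analytic in the disc. It preserves the sum of the
components, because $W\one=K\one=(K+\sigma Q)\one$. The $u_y^2$ are analytic
too, whereas $u_j^2=\lambda^2b^2(\zeta+\zeta^{-1})^2/4$ has a double pole at
the center. Hence $\zeta^2g_j$ is analytic in the disc. Its value at
$\zeta=0$ is $\lambda^2b^2f_jv_j/4$, where $v_j$ is a vector on the shell
whose components sum to 1.

Finally, the same elimination gives
$$
\det h_{\cI_j}=\Big(\sum_ya_y\Big)\Big(\prod_y\frac{s_y}{a_y}\Big)\,
\tau^{1-2d}\sigma^{-1}\prod_{l\ge1}(1+\sigma\kappa_l).
\eqno(26)
$$
The average of $\ln|\cos\theta+\epsilon|$ over $\theta$ is $-\ln2$ for
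$|\epsilon|\le1$. So the average of $\ln|\det h_{\cI_j}|$ is at least $-C$.

\vspace{3mm}

6. Analyticity will now play the part that independence played in Sec.\,3.
We use three standard facts about functions in the unit disc \cite{Du}. A
bar denotes the average over the circle.

\vspace{1mm}

(A) A positive weight $w$ with integrable logarithm is the boundary value of
$|O|^2$ for an outer function $O$, and $|O(0)|^2=\exp\overline{\ln w}$. A
rational function without zeros or poles in the open disc is outer, and so
is its square root.

(B) Suppose that the product of an outer function and a rational function
without poles in the open disc is square integrable on the circle. Then it
has no negative Fourier harmonics, and its average equals its value at the
center (Smirnov's theorem).

(C) A trigonometric polynomial $P$ of degree $n$ obeys
$\max|P|\le4^n\exp\overline{\ln|P|}$. This follows from Jensen's formula
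applied to each linear factor.

\vspace{1mm}

Eliminate all marked stars, whose blocks are almost surely invertible. This
leaves a matrix $\tilde N$ and a source $\tilde g$ on $\cA$. They depend on
$\zeta_j$ only through the summands $\cL_j$ and $g_j$. By (23) and (24),
$\im\tilde N\le-\gamma u^2$ whenever all $|\zeta_j|\le1$, apart from the
poles on the circles. The eigenvalues of $\tilde N$ thus lie in the open
lower half-plane. So $\tilde N$ is invertible, and
$(\det\tilde N)^{1/2}=\exp(\frac12\Tr\ln\tilde N)$ has a single branch that
is analytic in each $\zeta_j$.

Let $O_j$ be outer with $|O_j|^2=w\,|\det h_{\cI_j}|$. The conditional
density of the angles is $Z^{-1}|\det\tilde N|\prod_j|O_j|^2$, where $Z$ is
the normalization. Also
$(fu,B'fu)=\gamma\|u\tilde N^{-1}\tilde g\|^2$. The conditional mean of this
quantity is therefore $\|\Psi\|^2/Z$, where
$$
\Psi=\sqrt\gamma\;(\det\tilde N)^{1/2}\prod_{j\in J}O_j(\zeta_j)\;
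u\,\tilde N^{-1}\tilde g
\eqno(27)
$$
and the norm includes the average over all angles. This norm is almost
surely finite by (15).

Apply (B) to the components of $\zeta_j^2\Psi$. The coefficient of
$\zeta_j^{-2}$ in the Fourier series of $\Psi$ is
$$
\Psi_j=\frac{\lambda_j^2b_j^2f_j}4\Big[\sqrt\gamma\;(\det\tilde N)^{1/2}
\prod_{l\in J}O_l\;u\,\tilde N^{-1}v_j\Big]_{\zeta_j=0}.
\eqno(28)
$$
It is square integrable, being a Fourier coefficient of $\Psi$. The sources
of the other cells have dropped out. So by (B) again, $\Psi_j$ has no
negative harmonics in any other angle. The functions $\zeta_j^{-2}\Psi_j$
are thus mutually orthogonal projections of $\Psi$, and Bessel's inequality
gives $\|\Psi\|^2\ge\sum_j\|\Psi_j\|^2$. The wave vector has disappeared
from the right-hand side, since $|f_j|=1$.

It remains to return from $\zeta_j=0$ to real angles. Fix the other angles
and put $\Delta(\theta_j)=|\det(h-i\gamma\chi)|$. The determinant is affine
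in each $V_x$. By (21), it becomes a trigonometric polynomial of bounded
degree when multiplied by $(\sin2\theta_j)^{2|\cC_j|}$. We also have
$w\le C|\sin2\theta_j|^{2|\cC_j|}$, and $\ln w$ is integrable. So (C) yields
$\max(w\Delta)\le C\exp\overline{\ln(w\Delta)}$. By (A), this means that
$$
\big[\,|O_j|^2|\det\tilde N|\,\big]_{\zeta_j=0}\ge
c\,\big[\,|O_j|^2|\det\tilde N|\,\big]_{\zeta_j=e^{i\theta}}
\quad\mbox{for almost all }\theta .
\eqno(29)
$$

The remaining factor in (28) is bounded below by means of particle
conservation. Let $G^{out}$ be the resolvent (12) of the lattice with
$\cC_j$ deleted. On the shell define
$$
\begin{gathered}
\Sigma=TG^{out}T,\qquad \Gamma=\gamma+\im\Sigma,\qquad
\xi=k-(\re\Sigma)\,u_\cS,\\
\Xi=(\xi,\Gamma^{-1}\xi)+(u_\cS,\Gamma u_\cS).
\end{gathered}
\eqno(30)
$$
None of these quantities depends on $\theta_j$. Eliminating all sites except
the shell reduces $N$ to
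$$
N_\cS(\zeta_j)=\cL_j(\zeta_j)+\diag(u_zk_z)-u(\Sigma+i\gamma)u .
\eqno(31)
$$
Let $r=\tilde N^{-1}v_j$ at $\zeta_j=0$, and $\phi=ur$. Outside the cell,
$\phi$ coincides on $\cA$ with $G^{out}T\phi_\cS$. The Ward identity
$\im G^{out}=\gamma G^{out\,*}\chi G^{out}$ then gives
$\gamma\|\phi\|^2=(\phi_\cS,\Gamma\phi_\cS)$.

On the shell we have $N_\cS(0)r_\cS=v_j$. Sum the components of this
equation and use $\one^T\cL_j=0$ and $\one^Tv_j=1$. With the Cauchy--Schwarz
inequality this gives
$$
1=\big|(\xi-i\Gamma u_\cS)^T\phi_\cS\big|^2\le\Xi\,(\phi_\cS,\Gamma\phi_\cS).
\eqno(32)
$$
Thus $\gamma\|u\tilde N^{-1}v_j\|^2\ge1/\Xi$ at $\zeta_j=0$. By (28) and
(29), $\|\Psi_j\|^2/Z$ is at least $c$ times the conditional mean of
$\lambda_j^4/\Xi$. We now remove the conditioning and return to (16). There
are $L^d/7^d$ equivalent cells, so
$$
S(q)\ge c\,\big\langle\one_{j\in J}\;\lambda_j^4/\Xi\big\rangle .
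\eqno(33)
$$

\vspace{3mm}

7. The average in (33) involves only one cell and its self-energy $\Sigma$.

Fix the potential and the marks outside the cell. If the cell is marked, the
covariance of $u_\cC$ is $\im(X-i\Gamma)^{-1}$ with $X=h_\cC-\re\Sigma$, and
$(Xu)_\cS=\xi$. Apply (17) to the cell and change variables as before. The
restriction $j\in J$ replaces $\mu_j$ by $\mu_j^\circ$. So the conditional
value of the average in (33) is
$$
I=\int\prod_z\frac{du_z}{u_z}\int d\xi\;\cN_\Gamma(\xi)\,
e^{-(u_\cS,\Gamma u_\cS)/2}\,\frac{\lambda^4}\Xi
\int|\det(X-i\Gamma)|\,d\mu_j^\circ ,
\eqno(34)
$$
where the first integral runs over regular shell fields.

We have $|\det(X-i\Gamma)|=|\det h_\cI|\,|\det N_\cS|/\prod_zu_z^2$. The
rational function $\det N_\cS$ has no zeros or poles in the open disc,
because $\im N_\cS<0$ there. Jensen's inequality, (A) and (26) therefore
bound the last integral in (34) from below by
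$c\,e^{-C_0R^\alpha}\min_{a,b}|\det N_\cS(0)|/\lambda^{2|\cS|}$.

By (24) and (31), $-\im N_\cS(0)\ge\lambda^2Q_0+u\Gamma u$. Here
$$
(r,Q_0r)=\min_{r_y}\sum_{y,z}W_{yz}|r_y-r_z|^2 .
$$
For $d\ge2$ the bonds $yz$ form a connected graph, and $W_{yz}\ge1/2$ on
them. Hence $Q_0\ge c\,(1-\one\one^T/|\cS|)$.

For Hermitian matrices $X_1$ and $X_2>0$ one has
$|\det(X_1-iX_2)|\ge\det X_2$. Apply this to $N_\cS(0)$, and expand the
resulting determinant in an orthonormal basis containing the direction
$\one$. The expansion consists of principal minors of $u\Gamma u$ with
nonnegative coefficients. Keeping only the diagonal element along $\one$, we
get $|\det N_\cS(0)|\ge c\,\lambda^{2|\cS|-2}(u_\cS,\Gamma u_\cS)$. Thus
$$
\int|\det(X-i\Gamma)|\,d\mu_j^\circ\ge
c\,e^{-C_0R^\alpha}\,(u_\cS,\Gamma u_\cS)/\lambda^2 .
\eqno(35)
$$

Restrict (34) to the region where $1\le(u_\cS,\Gamma u_\cS)\le4$ and
$(\xi,\Gamma^{-1}\xi)\le2|\cS|$. For each fixed $u_\cS/\lambda$, the first
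condition selects an interval of $\ln\lambda$ of length $\ln2$. The second
has $\cN_\Gamma$-probability at least $1/2$. In this region $\Xi\le C$,
$\lambda^2\ge c/\|\Gamma\|$ and $\|\xi\|^2\le C\|\Gamma\|$. It follows from
(30) that $R\le C(1+\|\Sigma\|)$. Hence
$I\ge c\,e^{-C\|\Sigma\|^\alpha}/\|\Gamma\|$, and Jensen's inequality gives
$$
S(q)\ge c\,\exp\big(-C\langle\|\Sigma\|^\alpha\rangle
-\langle\ln\|\Gamma\|\rangle\big).
\eqno(36)
$$

The first average in (36) is bounded by the usual fractional-moment argument
\cite{AM}. The entries of $\Sigma$ are sums of elements $G^{out}_{xx'}$ with
$x,x'$ at distance 3 from $j$. These sites belong to no cell, so their
potentials are independent of the marks. A diagonal element has the form
$1/(V_x-{\rm const})$, and its moment of order $\alpha$ is bounded by (5).
Off-diagonal elements reduce to this case through the Cauchy--Schwarz
inequality and the identity
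$G_{xx'}^2=G_{xx}(G_{x'x'}-G^{(x)}_{x'x'})$, where $(x)$ means that the site
$x$ is deleted. Thus $\langle\|\Sigma\|^\alpha\rangle\le C$.

For the second average, note that the block of $G'$ on the cell is the
inverse of $U=h_\cC-\Sigma-i\gamma\chi$, whether or not the cell is marked.
The corresponding block $B'_\cC$ of $B'$ obeys
$UB'_\cC U^*=\gamma\chi+\im\Sigma\ge\Gamma$. So
$\|\Gamma\|\le\|U\|^2\Tr B'_\cC$. We have $\langle\ln\|U\|\rangle\le C$ by
(5) and the previous paragraph. By (15) and the concavity of the logarithm,
$\langle\ln\Tr B'_\cC\rangle\le C+\ln\nu_{typ}$. Substitution into (36)
gives $S(q)\ge c/\nu_{typ}$. The bound on $D$ follows from (3), and (i) is
proved.

\vspace{3mm}

8. We can now return to the questions of Secs.\,1 and 2.

\vspace{2mm}

(a) Inequality (6) carries over to the infinite lattice. At fixed $\gamma$,
the elements of $B$ converge as $L\to\infty$ and decay exponentially,
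uniformly in $L$ and $V$, by the Combes--Thomas bound. The average in (7)
converges because
$\gamma/(\gamma^2+V_x^2+2d)\le B_{xx}\le1/\gamma$. Consequently,
$$
\limsup_{\gamma\to0}\ \sup_q D(2i\gamma,q)\,q^2\le C\,\limsup_{\gamma\to0}\,\nu_{typ}.
\eqno(37)
$$
The constant $C$ stays finite as the energy or the disorder passes through
its critical value. If the order parameter tends to zero as the transition
is approached from the metal, then $D(0,q)q^2$ does so uniformly in $q$, and
at least as fast.

Moreover, $\nu_{typ}\to0$ whenever $B_{00}\to0$ in probability, since
$\langle B_{00}\rangle$ is bounded. This is the case at almost every energy
of any interval without absolutely continuous spectrum. At such energies
$D(0,q)=0$ for every $q\ne0$, whether the spectrum is pure point or singular
continuous. No scenario in which the order parameter vanishes while some
nonzero wave vectors remain diffusive is possible.

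\vspace{2mm}

(b) Suppose that $\sum_x\langle|G_{0x}|^s\rangle$ is bounded uniformly in
$\gamma$ for some $0<s<1$, as it is in the regimes of Ref.\,\cite{AM}. Since
$B_{00}=\gamma\sum_x|G_{0x}|^2$, Jensen's inequality gives
$\nu_{typ}\le C'\gamma$. Write $D=-i\omega\,d(q)$ as in Ref.\,\cite{S06}.
Then (6) shows that the weight of the $1/\omega$ pole satisfies
$$
A(q)\equiv\frac{S(q)}{S(0)}=\frac1{1+d(q)q^2}\ge c'>0
\eqno(38)
$$
for all $q$ and $\gamma$. The regularity of $d(q)$ was inferred in
Ref.\,\cite{S06} from the moments of $A$ in real space. That argument
controls small $q$ but leaves open possible zeros of $A(q)$ elsewhere.
Eq.\,38 excludes them, so the pole is present at every wave vector.

\vspace{2mm}

(c) Under the conditions of (ii), Eq.\,9 reads
$$
\frac1{2\gamma+D(q)q^2}\ge\frac c{L^d}\sum_k\frac1{2\gamma+D(k)k^2}\,.
\eqno(39)
$$
The sum on the right is the one that appears in the self-consistency
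equation of Ref.\,\cite{VW}. If it diverges in the static limit, for
instance because $D$ vanishes on a finite fraction of the Brillouin zone,
then $D$ vanishes at every $q\ne0$.

Equivalently, $A(q)\ge cL^{-d}\sum_kA(k)$. If $d(q)$ diverges at even one
$q\ne0$ as the transition is approached from the insulator, then the zone
average of $A$ tends to zero. An isolated soft mode on that side is thus
impossible.

\vspace{2mm}

(d) By (9) and Markov's inequality,
$c\le S(q)/\langle B_{00}^2\rangle\le1/\delta$ for all but a fraction
$\delta$ of the wave vectors. Suppose that at a critical point $\nu$ stays
between positive constants and
$\langle B_{00}^2\rangle=\gamma^{-1+D_2/d+o(1)}$ with $D_2>0$. This is the
standard expression of $D_2$ through the local density of states \cite{EM}.
Then
$$
\frac{\ln[D(2i\gamma,q)\,q^2]}{\ln\gamma}\longrightarrow\frac{d-D_2}d
\eqno(40)
$$
in measure on the Brillouin zone, and no $q$ has a smaller exponent. For the
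coefficient defined by (3) in these models, Chalker's relation
$\eta=d-D_2$ therefore follows without any scaling assumption on the
dependence on $q$.

\vspace{2mm}

Some questions remain open. Our bounds concern $Dq^2$ and say nothing about
the conductivity at $q=0$. They do not show that the order parameter is
continuous, and they do not exclude an isolated zero of $D$ inside the
metal. We have not proved (9) for fixed hopping, or (6) for fixed hopping
with purely Gaussian or box disorder.

For the models treated here, simultaneous vanishing requires no fine tuning.
The ensemble allows the amplitude of a wave function to be rescaled locally
at a finite cost in probability. These local changes couple every Fourier
component of the density to the long-lived resonances that appear when the
order parameter goes to zero.

\begin{thebibliography}{xx}

\bibitem{BG} V. L. Berezinskii, L. P. Gor'kov, Sov. Phys. JETP {\bf 50},
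1209 (1979).

\bibitem{Ef} K. B. Efetov, Sov. Phys. JETP {\bf 61}, 606 (1985).

\bibitem{S06} I. M. Suslov, cond-mat/0612654.

\bibitem{S95} I. M. Suslov, JETP {\bf 81}, 925 (1995); cond-mat/0111407.

\bibitem{VW} D. Vollhardt, P. W\"olfle, Phys. Rev. B {\bf 22}, 4666 (1980);
Phys. Rev. Lett. {\bf 48}, 699 (1982).

\bibitem{JK} V. Jani\v s, J. Koloren\v c, cond-mat/0407618. See also
V. Jani\v s, arXiv:0901.3057 and arXiv:2412.02353.

\bibitem{Ch} J. T. Chalker, Physica A {\bf 167}, 253 (1990);
T. Brandes, B. Huckestein, L. Schweitzer, Ann. Phys. (Leipzig) {\bf 5},
633 (1996).

\bibitem{S15} I. M. Suslov, arXiv:1505.03166.

\bibitem{Ja} M. Janssen, Phys. Rep. {\bf 295}, 1 (1998); cond-mat/9703196.

\bibitem{DPN} V. Dobrosavljevi\'c, A. A. Pastor, B. K. Nikoli\'c,
Europhys. Lett. {\bf 62}, 76 (2003); cond-mat/0106282.

\bibitem{FS} J. Fr\"ohlich, T. Spencer, Commun. Math. Phys. {\bf 88}, 151
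(1983).

\bibitem{AM} M. Aizenman, S. Molchanov, Commun. Math. Phys. {\bf 157}, 245
(1993).

\bibitem{O3} OpenAI, Absolutely Continuous Spectrum for Weak-Disorder
Anderson Models in Dimensions at Least Three, preprint (2026),
github.com/openai/math.

\bibitem{O2} OpenAI, Pure-Point Spectrum for the Two-Dimensional Anderson
Model at Every Positive Disorder, preprint (2026), github.com/openai/math.

\bibitem{Gao} Y. Gao, arXiv:2612.44282.

\bibitem{RBM} J. Schenker, arXiv:0809.4405; N. Chen, C. K. Smart,
arXiv:2206.06439; G. Cipolloni, R. Peled, J. Schenker, J. Shapiro,
arXiv:2206.05545; R. Drogin, arXiv:2508.05802.

\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein, S. Warzel,
Probab. Theory Relat. Fields {\bf 143}, 219 (2009).

\bibitem{KS} H. Kunz, B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980).

\bibitem{Du} P. L. Duren, Theory of $H^p$ Spaces, Academic Press, New York,
1970, Ch.\,2.

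\bibitem{EM} F. Evers, A. D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).

\end{thebibliography}
\end{document}
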